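\documentclass[11pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{tikz}
\usepackage{hyperref}

\newtheorem{theorem}{{\bf Theorem}}[section]
\newtheorem{lemma}[theorem]{{\bf Lemma}}
\newtheorem{corollary}[theorem]{{\bf Corollary}}

\newcommand{\FF}{\mathbb{F}}
\newcommand{\lk}{\operatorname{lk}}

\begin{document}

\title{A short proof of the characterization of tight triangulated 3-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\vspace{-10mm}

\begin{abstract}
Bagchi, Datta and Spreer showed that, over any field $\FF$, the $\FF$-tight triangulations of closed
3-manifolds are exactly the $\FF$-orientable, neighbourly, stacked ones. Their proof classifies the possible
vertex links and then eliminates the icosahedron. We replace both steps by a count of the triangles through
one edge. The resulting proof treats all fields at once and quotes only textbook topology. It also gives
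more: a triangulated closed 3-manifold is stacked if and only if the first homology of every induced
subcomplex injects into that of the manifold.
\end{abstract}

\noindent {\small {\em MSC 2020\,:} 57Q15, 05E45.

\noindent {\em Keywords:} Tight triangulations; Stacked manifolds; Induced cycles; Vertex links.}

\section{Introduction}

Simplicial complexes are finite, and chains and homology groups have coefficients in a fixed field $\FF$
unless other coefficients are shown. We write $V(X)$ for the vertex set of a complex $X$, $|X|$ for its
geometric carrier, and $\lk_X(x)$ for the link of a vertex $x$. For any set $A$, the faces of $X$ contained in
$A$ form the {\em induced subcomplex} $X[A]$. A face such as $\{x,y,z\}$ is abbreviated to $xyz$. The
{\em graph} of $X$ is its 1-skeleton. A {\em hole} in a graph is a chordless cycle of length at least four,
and a {\em clique} is a set of pairwise adjacent vertices.

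A complex is {\em neighbourly} when its graph is complete. Let $M$ be a triangulated closed 3-manifold, so
that its vertex links are triangulated 2-spheres. One calls $M$ {\em $\FF$-orientable} when $H_3(M)\neq 0$,
and {\em stacked} \cite{MN} when it is the boundary of a triangulated 4-manifold all of whose triangles
belong to $M$.

Let us call a complex $X$ {\em $i$-injective} if the natural map $H_i(X[A])\to H_i(X)$ is injective for every
$A\subseteq V(X)$. In other words, an $i$-cycle of $X[A]$ which bounds in $X$ already bounds in $X[A]$. A
connected complex which is $i$-injective for all $i$ is {\em $\FF$-tight} in the sense of K\"uhnel \cite{Ku}.
K\"uhnel and Lutz \cite{KL} conjectured that a tight triangulation of a closed manifold minimizes every face
number among the triangulations of that manifold. Bagchi, Datta and Spreer settled the three-dimensional case
by means of the following result \cite[Theorem 1.2]{BDS2}.

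\begin{theorem}[Bagchi--Datta--Spreer] \label{theo:main}
For every field $\FF$ and every triangulated closed $3$-manifold $M$, the following are equivalent:
{\rm (i)} $M$ is $\FF$-tight; {\rm (ii)} $M$ is $\FF$-orientable, neighbourly and stacked.
\end{theorem}

The purpose of this note is to give a short proof of Theorem \ref{theo:main} from first principles. The three
conditions in (ii) turn out to correspond to three homological degrees. Degrees 0 and 2 account for
neighbourliness and orientability, and are easy. Degree 1 is the subject of the next theorem, which assumes
neither of these properties, and which we have not found in the literature.

\begin{theorem} \label{theo:one}
A triangulated closed $3$-manifold is $1$-injective if and only if it is stacked.
\end{theorem}

The only earlier proof of Theorem \ref{theo:main} that we know is the original one, spread over
\cite{BDS1} and \cite{BDS2}; the later papers \cite{DM, IK} quote the result. That proof has four stages.
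First, an induced cycle in a vertex link spans, together with the vertex, a neighbourly closed surface, so its
length is not $1$ modulo $3$ \cite[Section 3]{BDS1}. Second, the 2-spheres without induced cycles of such
lengths are classified as the connected sums of boundaries of tetrahedra and icosahedra
\cite[Section 5]{BDS1}. Third, the icosahedron is excluded by using four copies of the six-vertex projective
plane to exhibit a subdivided $K_{3,3}$ in another link \cite{BDS2}. Fourth, \cite[Theorem 2.24]{BD} is
invoked, both to pass from stacked links to a stacked manifold and for the converse.

We keep only a part of the first stage, and we reprove it. Lemma \ref{lem:path} is a version for paths of the
symmetry found in \cite[Lemma 3.3]{BDS1}. For tight complexes, Corollary \ref{coro:two} is contained in
\cite[Theorem 3.5]{BDS1}, and its shortest path argument comes from \cite[Lemma 3.4]{BDS1}. The new step is
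Lemma \ref{lem:key}, which compares three holes around one edge of a link and takes the place of the second
and third stages. The fourth stage is replaced by two direct arguments based on known ideas. The 4-manifold
that we construct is the usual candidate from \cite{BD, MN}. Our use of duality for the converse is a global
analogue of its use for stacked balls by Bagchi \cite{Ba}, who proved that neighbourly stacked manifolds with
boundary are tight. The facts about degrees 0 and 2 are well known (see \cite{Ku} and
\cite[Section 2]{BDS1}), and their proofs are included as well.

\section{Proofs}

Throughout, $M$ is a triangulated closed 3-manifold with vertex set $V$, and $G_x$ is the graph of
$\lk_M(x)$. Thus $uv$ is an edge of $G_x$ exactly when $xuv$ is a triangle of $M$. The cone with apex $x$ over
a chain $e$ of $\lk_M(x)$ is written $x\ast e$. If $e$ has positive dimension, then
$\partial(x\ast e)=e-x\ast\partial e$.

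\begin{lemma} \label{lem:path}
Let $M$ be $1$-injective, let $xyu$ and $xyv$ be distinct triangles of $M$, and let
$\{u,v\}\subseteq A\subseteq V\setminus\{x,y\}$. Then $u$ and $v$ are joined by a path in $G_x[A]$ if and only
if they are joined by a path in $G_y[A]$.
\end{lemma}

\begin{proof}
By symmetry, one implication suffices. Close up a path from $u$ to $v$ in $G_x[A]$ with the oriented edges
$[v,y]$ and $[y,u]$. The resulting 1-cycle $z$ lies in $G_x$, so it bounds $x\ast z$ in $M$. Hence it bounds
in $M[A\cup\{y\}]$. That is, $z=\partial(y\ast e+f)$ for a 1-chain $e$ of $G_y[A]$ and a 2-chain $f$ of
$M[A]$. Comparing the terms which contain $y$ gives $\partial e=v-u$. So $u$ and $v$ lie in the same
component of $G_y[A]$.
\end{proof}

For distinct vertices $y$ and $p$, let $N(y,p)$ be the set of vertices $w$ for which $ypw$ is a triangle of
$M$. It contains neither $y$ nor $p$.

\begin{corollary} \label{coro:two}
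Let $M$ be $1$-injective and let $x\in V$.
\begin{enumerate}
\item[{\rm (a)}] Any three pairwise adjacent vertices of $G_x$ form a triangle of $M$.
\item[{\rm (b)}] If $y$ and $p$ are distinct non-adjacent vertices of a hole $C$ of $G_x$, then exactly two
vertices of $C$ lie in $N(y,p)$, and neither of them is adjacent in $G_x$ to both $y$ and $p$.
\item[{\rm (c)}] $G_x$ has no hole of length four.
\end{enumerate}
\end{corollary}

\begin{proof}
(a) Call the vertices $y,u,v$, and apply Lemma \ref{lem:path} with $A=\{u,v\}$.

(b) Let $u$ and $v$ be the neighbours of $y$ on $C$, and put $A=V(C)\setminus\{y\}$. Then $u$ and $v$ are
joined in $G_x[A]$, but not in $G_x[B]$ for any proper subset $B$ of $A$. By Lemma \ref{lem:path}, the same
holds for $G_y$. So a shortest path from $u$ to $v$ in $G_y[A]$ visits all of $A$ and, having no chords, is
the whole of $G_y[A]$. As $p$ is an inner vertex of this path, it has exactly two neighbours in $G_y[A]$.
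These are the vertices of $C$ in $N(y,p)$. If one of them, say $w$, were adjacent in $G_x$ to both $y$ and
$p$, then $x,y,p$ would be pairwise adjacent in $G_w$. By (a), $xyp$ would be a triangle of $M$, although $yp$
is not an edge of $G_x$.

(c) Apply (b) to two opposite vertices of such a hole.
\end{proof}

We now come to the main step.

\begin{lemma} \label{lem:key}
Let $M$ be $1$-injective, and let $S$ be a triangulated $2$-sphere with at least five vertices whose graph is
an induced subgraph of some $G_x$. Then $S$ has three pairwise adjacent vertices which do not form a triangle
of $S$.
\end{lemma}

\begin{proof}
Suppose that any three pairwise adjacent vertices of $S$ form a triangle of $S$. Then the vertex links of $S$
are chordless cycles. Take an edge $bc$ of $S$, and let $bcy$ and $bcp$ be the two triangles of $S$ containing
it. The vertices $y$ and $p$ are not adjacent in $S$, since otherwise $S$ would contain, and hence equal, the
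boundary of the tetrahedron $bcyp$. Put
\[
P=V(\lk_S(b))\setminus\{y,c,p\}, \qquad Q=V(\lk_S(c))\setminus\{y,b,p\}.
\]
Each of these sets is the interior of a chordless path from $y$ to $p$ (Figure \ref{fig:holes}).

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.95]
\coordinate (y) at (0,1.5);
\coordinate (p) at (0,-1.5);
\coordinate (b) at (-0.9,0);
\coordinate (c) at (0.9,0);
\foreach \t in {135,165,195,225}
  {\draw[gray!60] (b) -- ({2.8*cos(\t)},{1.5*sin(\t)});}
\foreach \t in {45,15,-15,-45}
  {\draw[gray!60] (c) -- ({2.8*cos(\t)},{1.5*sin(\t)});}
\draw[thick] (0,0) ellipse (2.8 and 1.5);
\draw[thick] (y) -- (b) -- (p) -- (c) -- cycle;
\draw[thick] (b) -- (c);
\foreach \v in {y,p,b,c} {\fill (\v) circle (2pt);}
\node[above] at (y) {$y$};
\node[below] at (p) {$p$};
\node at (-0.48,0.24) {$b$};
\node at (0.48,0.2) {$c$};
\node at (-3.15,0) {$P$};
\node at (3.15,0) {$Q$};
\end{tikzpicture}
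\caption{The three holes are the link of $b$, the link of $c$ and the outer cycle.}
\label{fig:holes}
\end{figure}

As the two links are chordless, $c$ has no neighbour in $P$ and $b$ has none in $Q$. In particular, $P$ and
$Q$ are disjoint. Moreover, no $s\in P$ is adjacent to a $t\in Q$, for then $b,s,t,c$ would form a hole of
length four, contrary to Corollary \ref{coro:two}\,(c). Therefore each of the sets
\[
\{y,p\}\cup P\cup\{c\}, \qquad \{y,p\}\cup\{b\}\cup Q, \qquad \{y,p\}\cup P\cup Q
\]
induces a hole in the graph of $S$, and hence in $G_x$. Apply Corollary \ref{coro:two}\,(b) to these three
holes, and write $N=N(y,p)$. Since $b$ and $c$ are adjacent to both $y$ and $p$, we obtain
\[
\#(P\cap N)=2, \qquad \#(Q\cap N)=2, \qquad \#(P\cap N)+\#(Q\cap N)=2,
\]
which is absurd.
\end{proof}

Let $K(S)$ denote the complex whose faces are the cliques of the graph of $S$.

\begin{corollary} \label{coro:ball}
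Let $M$ be $1$-injective, and let $S$ be a triangulated $2$-sphere whose graph is an induced subgraph of some
$G_x$. Then $K(S)$ is a PL $3$-ball with boundary $S$.
\end{corollary}

\begin{proof}
We use induction on the number of vertices. If there are four, $K(S)$ is a tetrahedron. Otherwise, Lemma
\ref{lem:key} gives a three-element clique $\tau\notin S$. Its three edges cut $S$ into two discs, each with
an interior vertex. Adding the triangle $\tau$ to these discs gives 2-spheres $S_1$ and $S_2$, each with fewer
vertices than $S$, whose graphs are induced subgraphs of the graph of $S$. No edge of $S$ joins an interior
vertex of one disc to an interior vertex of the other, so $K(S)=K(S_1)\cup K(S_2)$. By induction, this is a
union of two PL 3-balls which meet exactly in the common boundary triangle $\tau$. It is therefore a PL 3-ball,
and its boundary is $(S_1\cup S_2)\setminus\{\tau\}=S$.
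\end{proof}

\begin{proof}[Proof of Theorem $\ref{theo:one}$]
Suppose that $M$ is 1-injective, and define
\[
\Delta=\{\sigma\subseteq V \, : \, \mbox{every subset of $\sigma$ with at most three elements is a face of $M$}\}.
\]
A set $\sigma$ is a face of $\lk_\Delta(x)$ exactly when it is a clique of $G_x$ whose three-element subsets
are triangles of $M$. The last requirement is automatic by Corollary \ref{coro:two}\,(a). Hence
$\lk_\Delta(x)=K(\lk_M(x))$, which by Corollary \ref{coro:ball} is a PL 3-ball with boundary $\lk_M(x)$. So
$\Delta$ is a triangulated 4-manifold, and
$\lk_{\partial\Delta}(x)=\partial\lk_\Delta(x)=\lk_M(x)$ for every $x\in V$. Thus $\partial\Delta=M$. The
triangles of $\Delta$ belong to $M$ by definition, so $M$ is stacked.

For the converse we use Poincar\'e--Lefschetz duality in the following form (see \cite[Section 3.3]{Ha}, and
\cite{Sp} for local coefficients). If $L$ is a subcomplex of a triangulated $n$-manifold $\Delta$, then
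\[
H^i(\Delta,L)\cong H_{n-i}\bigl(|\Delta|\setminus|L|,\ |\partial\Delta|\setminus|L|;\ \widetilde{\FF}\bigr),
\]
where $\widetilde{\FF}$ is $\FF$ twisted by the orientation character of $\Delta$.

Let $M=\partial\Delta$, where $\Delta$ is a triangulated 4-manifold whose triangles all belong to $M$. Then
$M$ and $\Delta$ have the same 2-skeleton. Let $A\subseteq V$ and $B=V\setminus A$. The straight-line
deformation retraction of $|\Delta|\setminus|\Delta[A]|$ onto $|\Delta[B]|$ moves each point within its own
simplex, so it keeps the points of $|M|$ in $|M|$. Hence
\[
H^2(\Delta,\Delta[A])\cong H_2\bigl(\Delta[B],M[B];\widetilde{\FF}\bigr).
\]
The right side vanishes, because every triangle of $\Delta[B]$ lies in $M[B]$. As $\FF$ is a field,
$H_2(\Delta,\Delta[A])=0$ too, and so $H_1(\Delta[A])\to H_1(\Delta)$ is injective. First homology depends
only on the 2-skeleton, so this is the map $H_1(M[A])\to H_1(M)$.
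\end{proof}

\begin{proof}[Proof of Theorem $\ref{theo:main}$]
A complex is connected and 0-injective exactly when all its non-empty induced subcomplexes are connected, that
is, when it is neighbourly. By Theorem \ref{theo:one}, $M$ is 1-injective exactly when it is stacked. Having
no faces of dimension above three, $M$ is always $i$-injective for $i\geq 3$. It remains to show that a
neighbourly $M$ is 2-injective if and only if it is $\FF$-orientable.

Let $M$ be 2-injective, and take a non-zero 2-cycle $z$ of some vertex link $\lk_M(x)$. It bounds $x\ast z$,
so it also bounds a chain $f$ of $M[V\setminus\{x\}]$. Then $x\ast z-f$ is a non-zero 3-cycle, and
$H_3(M)\neq 0$.

Conversely, let $\mu$ be a non-zero 3-cycle of $M$. Since $M$ is a connected closed manifold, every
tetrahedron $\sigma$ has a non-zero coefficient $\mu_\sigma$ in $\mu$. Let $f$ be a 3-chain of $M$ whose
boundary lies in $M[A]$, and consider the ratios $f_\sigma/\mu_\sigma$. Two tetrahedra sharing a triangle
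outside $M[A]$ have the same ratio, because both $\partial f$ and $\partial\mu$ vanish on that triangle. As
the vertex links are connected surfaces, the ratio is constant on the tetrahedra through any one vertex
outside $A$. By neighbourliness, any two such vertices lie in a common tetrahedron. So the ratio takes a single
value $\lambda$ on all tetrahedra outside $M[A]$. Now $f-\lambda\mu$ is a chain of $M[A]$ with boundary
$\partial f$. Hence $M$ is 2-injective.
\end{proof}

\end{document}
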